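\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}

\title{Geometric Ramsey numbers of outerplanar graphs are polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric Ramsey number of an outerplanar graph $G$ is the least $N$ such that every $2$-coloring of the segments spanned by any $N$ points in general position in the plane contains a monochromatic non-crossing copy of $G$. A basic open problem in geometric Ramsey theory asks whether this number is always polynomial, or even quadratic, in the order $n$ of $G$.

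We answer both questions. We prove a polynomial upper bound for all outerplanar graphs and any fixed number of colors, where the previous general bound was exponential. We also construct outerplanar graphs that require $\Omega(n^{\log_2 5})$ points, even in convex position. For points in convex position and $q$ colors, we show that the worst case is $n^{\Theta(q\log q)}$.
\end{abstract}

\section{Introduction}
\subsection{Background}
Take $N$ points in the plane, no three on a line, and color the segments between them with $q$ colors. A \emph{non-crossing copy} of a graph $G$ is a copy formed by these segments in which edges meet only at common endpoints. The \emph{geometric Ramsey number} $R_g(G;q)$ is the least $N$ such that every such point set and coloring contains a monochromatic non-crossing copy of $G$. Allowing only point sets in convex position gives the \emph{convex Ramsey number} $R_c(G;q)\le R_g(G;q)$. When $q=2$ we write $R_g(G)$ and $R_c(G)$.

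The study of these numbers goes back to K\'arolyi, Pach and T\'oth \cite{KPT} and K\'arolyi, Pach, T\'oth and Valtr \cite{KPTV}. They are finite precisely when $G$ is outerplanar. Indeed, no other graph can be drawn on points in convex position, while by a theorem of Gritzmann, Mohar, Pach and Pollack \cite{GMPP} an $n$-vertex outerplanar graph can be drawn on any $n$ points in general position. Looking for a monochromatic $K_n$ therefore gives $R_g(G)\le 4^n$. For comparison, the ordinary Ramsey number of a planar graph is linear in $n$ \cite{CS}.

Much better bounds are known for special graphs. It was shown in \cite{KPTV} that the geometric Ramsey number of a path is $O(n^{3/2})$ and that of a cycle is $\Theta(n^2)$. Cibulka, Gao, Kr\v{c}\'al, Valla and Valtr \cite{CGKVV} proved that the ladder graph $L_{2n}$ satisfies $R_c(L_{2n})=O(n^3)$ and $R_g(L_{2n})=O(n^{10})$, and they obtained polynomial bounds for outerplanar triangulations of pathwidth two. The general problem has remained open; see \cite{Karolyi,CGKVV,BCKK}.

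\begin{question}\label{q:main}
Is $R_g(G)$ bounded by a polynomial in $n$ for all $n$-vertex outerplanar graphs $G$? Is it even $O(n^2)$?
\end{question}

To the best of our knowledge, no subexponential upper bound and no superquadratic lower bound was known. We show that the first answer is yes and the second is no.

\subsection{Points in convex position}
Convex Ramsey numbers are closely related to the ordered Ramsey numbers studied by Conlon, Fox, Lee and Sudakov \cite{CFLS} and by Balko, Cibulka, Kr\'al and Kyn\v{c}l \cite{BCKK}. Their results on degenerate ordered graphs imply that $R_c(G)\le n^{O(\log n)}$. Sparsity alone cannot give a polynomial bound along these lines, because some ordered matchings have superpolynomial ordered Ramsey numbers \cite{CFLS,BCKK}. Our first result exploits the absence of crossings.

\begin{theorem}\label{thm:convex}
For every $q\ge1$ and every outerplanar graph $G$ on $n\ge2$ vertices,
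\[
R_c(G;q)\le 2n^{q\log_2(2q+1)}.
\]
In particular, $R_c(G)\le 2n^{2\log_2 5}\le 2n^{4.65}$.
\end{theorem}

The proof gives the same bound on the ordered Ramsey number of every ordered graph without crossing edges. Our second result shows that, for two colors, the exponent is correct up to a factor of two. Let $t_q$ be the largest $t$ such that the edges of $K_t$ can be $q$-colored with no monochromatic triangle, so that $t_2=5$.

\begin{theorem}\label{thm:lower}
For all $q,n\ge2$ there is an outerplanar graph $G$ on $n$ vertices with $R_c(G;q)>(n/4)^{\log_2 t_q}$. In particular, there is one with
\[
R_g(G)\ge R_c(G)>(n/4)^{\log_2 5}.
\]
\end{theorem}

Since $\log_2 5>2.32$, this answers the second part of Question~\ref{q:main}. It was recently proved that $t_q=q^{\Theta(q)}$ (see \cite[Section 1.1]{DS}), so the two theorems also determine how the exponent grows with $q$.

\begin{corollary}
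For $q\ge2$ and $n\ge16$, the maximum of $R_c(G;q)$ over all $n$-vertex outerplanar graphs is $n^{\Theta(q\log q)}$.
\end{corollary}

\subsection{Points in general position}
A set of $N$ points need not contain more than $O(\log N)$ points in convex position, so Theorem~\ref{thm:convex} does not by itself improve the bound on $R_g(G)$. Our main result answers the first part of Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
For every $q\ge1$ there is an integer $C_q$ such that every outerplanar graph $G$ on $n\ge2$ vertices satisfies
\[
R_g(G;q)\le n^{C_q}.
\]
\end{theorem}

Our use of dependent random choice is inspired by the work of Brada\v{c}, Morawski, Sudakov and Wigderson \cite{BMSW} on Ramsey numbers of digraphs. To embed a digraph with many layers in a tournament, they prepare the host from the last layer to the first, applying dependent random choice at each step, and only then embed from the first layer to the last. A suitable ordering of the host ensures that the costs of the layers add up instead of multiplying. Our proof makes similar backward and forward passes along a long strip of triangles in $G$, with geometric orderings in place of their median order.

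We prove Theorem~\ref{thm:main} in Section~\ref{sec:general}. The proof uses Theorem~\ref{thm:convex}, which is proved independently in Section~\ref{sec:convex}. Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:remarks} lists some questions.

\paragraph{Notation:} All point sets are in general position and all drawings use straight segments. We put $[p,p',w]=1$ if $w$ is to the left of the line directed from $p$ to $p'$, $[p,p',w]=-1$ if it is to the right, and $[p,p',w]=0$ if it is on the line. This sign is invariant under cyclic permutations of the three points. We write $\slope(p,p')$ for the slope of the line $pp'$. The \emph{angle} $aba'$ is the convex angle with apex $b$ whose sides pass through $a$ and $a'$.

\section{Upper bound for general position}\label{sec:general}
\subsection{Proof outline}
We first show that every point set has a subset of polynomial size which is either in convex position or a \emph{grid}. A grid is a sequence of flat rows such that any line through two points of a row separates the earlier rows from the later ones. Theorem~\ref{thm:convex} deals with the first outcome, so we may work in a grid. By induction on the number of colors, we may also assume that every $L=n^{O(1)}$ points span an edge of each color.

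Triangulate $G$, and walk from an outer edge always into the larger remaining part. This is the heavy path decomposition of Sleator and Tarjan \cite{ST}. It gives a strip of triangles, which we call a ladder, with pieces of at most half the size attached along its sides. We embed the side pieces recursively. The recursion has depth about $\log n$, so a side piece containing a $\beta$-fraction of the current graph must receive a $\beta^{O(1)}$-fraction of the current points. This fraction must not depend on $L$ or on the length of the ladder.

We put the two sides of the ladder in two rows and process its rungs backwards. At each step we discard the positions from which the embedding cannot be continued. Dependent random choice shows that a side piece of relative size $\beta$ makes us discard only a small multiple of $\beta$ of all positions. Some position therefore survives, and we embed forwards from it. The deletion argument has a simple ancestor in Perles' bound for zigzag paths in convex geometric graphs; see \cite{FJKMV}.

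Finally, the ladder has to be joined to vertices that were placed earlier in the recursion. We do this using monochromatic convex $10$-gons, which are plentiful by Ramsey's theorem.

\subsection{Preliminaries}
\subsubsection{Pieces, ladders and fans}\label{sec:pieces}
\begin{definition}
A \emph{piece} is a graph with a distinguished ordered edge, its \emph{base}, constructed as follows. A single edge is a piece of \emph{size} $1$. Suppose that $B'$ and $B''$ are pieces with bases $(a,y)$ and $(y,b)$ that share only the vertex $y$. Adding the edge $ab$ to their union gives a piece $B$ with base $(a,b)$ and size $\|B\|=\|B'\|+\|B''\|$. We call $B'$ and $B''$ the \emph{halves} of $B$.
\end{definition}

We order the vertices of $B$ by listing those of $B'$ before those of $B''$. The pieces of size $m\ge2$ are exactly the triangulations of a convex $(m+1)$-gon with one marked and directed side. In particular, every outerplanar graph on $n\ge2$ vertices is a subgraph of a piece of size $n-1$. Reversing the base of a piece gives another piece.

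A \emph{ladder} in $B$ is a sequence $B=B_0,B_1,\dots,B_h$ in which $B_\ell$ is a half of $B_{\ell-1}$ and $B_h$ is a single edge. The other half of $B_{\ell-1}$ is the \emph{side piece} $H_\ell$, and the base $(x_\ell,z_\ell)$ of $B_\ell$ is the $\ell$th \emph{rung}. Step $\ell$ is of one of two kinds:
\begin{itemize}
\item in a \emph{left} step, $z_\ell=z_{\ell-1}$ and $H_\ell$ has base $(x_{\ell-1},x_\ell)$;
\item in a \emph{right} step, $x_\ell=x_{\ell-1}$ and $H_\ell$ has base $(z_\ell,z_{\ell-1})$.
\end{itemize}
The graph $B$ is the union of the rungs and the side pieces, and $\sum_\ell\|H_\ell\|=\|B\|-1$. The ladder is \emph{heavy} if $\|H_\ell\|\le\|B_\ell\|$ for every $\ell$. Every piece has a heavy ladder, and its side pieces have size at most $\|B\|/2$.

A \emph{fan} consists of pieces $H_1,\dots,H_k$, where $k\ge1$, with bases $(y_0,y_1),\dots,(y_{k-1},y_k)$ and otherwise disjoint, together with a further vertex, the \emph{hub}, joined to $y_0,\dots,y_k$. Its size is $\sum_j\|H_j\|$.

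\subsubsection{Tasks}
The recursion has to draw pieces and fans some of whose vertices are already placed.

\begin{definition}
A \emph{task} $T$ is one of the following.
\begin{enumerate}
\item A piece of size $m$ whose base is \emph{pinned} at points $a,b$. A point set is \emph{admissible} for $T$ if it lies strictly on one side of the line $ab$. The \emph{rank} of $T$ is $\rk(T)=m^2$.
\item A fan of size $m$ in which $y_0$, $y_k$ and the hub are pinned at points $a,a',b$, respectively. A point set is admissible for $T$ if it lies in the interior of the angle $aba'$. The rank of $T$ is $\rk(T)=\frac32mm'$, where $m'=\max_j\|H_j\|$.
\end{enumerate}
Let $S$ be an admissible set whose segments are colored. A \emph{solution of color $c$} in $S$ is a non-crossing drawing of the graph in which the pinned vertices are at their pins, the other vertices are at distinct points of $S$, and all edges between unpinned vertices have color $c$.
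\end{definition}

The pins and the host point set will always be in general position together. We combine drawings by using the fact that drawings in opposite closed half-planes can meet only on the boundary line.

\subsubsection{Grids}
\begin{definition}
A \emph{grid of order $M\ge2$} is a union of disjoint, linearly ordered sets $X_1,\dots,X_M$ of $M$ points each, called \emph{rows}, with the following properties.
\begin{enumerate}
\item[(G1)] For distinct $i,j,k$, the sign $[p,p',w]$ is constant on $X_i\times X_j\times X_k$.
\item[(G2)] If $p<p'$ in $X_i$ and $w\in X_j$ with $j\ne i$, then $[p,p',w]=\sgn(j-i)$.
\end{enumerate}
\end{definition}

Reflecting the plane or numbering the rows backwards gives another grid, provided that we also reverse the order within each row. Any two rows are mutually avoiding in the sense of Aronov et al.\ \cite{Aronov}. Such pairs of sets were already used to embed ladder graphs in \cite{CGKVV}.

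To obtain (G1) we use the planar case of the polynomial same-type lemma.

\begin{lemma}[Bukh and Vasileuski \cite{BV}]\label{lem:sametype}
There is an absolute constant $c_0$ with the following property. If $m\ge2$ and $Q_1,\dots,Q_m$ are disjoint finite planar sets whose union is in general position, then there are $P_i\subseteq Q_i$ with $|P_i|\ge m^{-c_0}|Q_i|$ such that $[p,p',w]$ is constant on $P_i\times P_j\times P_k$ for all distinct $i,j,k$.
\end{lemma}

\subsection{Finding a grid in the host point set}
The following dichotomy is in the spirit of the chain--antichain argument in Suk's work on the Erd\H{o}s--Szekeres problem \cite{Suk}.

\begin{theorem}\label{thm:grid}
There is an absolute constant $c_1$ such that, for every $M\ge2$, every set of at least $M^{c_1}$ points contains either $M$ points in convex position or a grid of order $M$.
\end{theorem}

\begin{proof}
Rotate the plane so that the first coordinates $\xi(p)$ of the points are distinct. For distinct points we have
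\begin{equation}\label{eq:slope}
\sgn\bigl(\slope(p,w)-\slope(p,p')\bigr)=[p,p',w]\,\sgn(\xi(p')-\xi(p))\,\sgn(\xi(w)-\xi(p)).
\end{equation}
Let $m=5M^4$. Split the set by vertical lines into $m$ nearly equal parts and apply Lemma~\ref{lem:sametype}. If $c_1$ is large enough, we obtain sets $P_1,\dots,P_m$, listed from left to right, each of size at least $M^2$. Fix a point $y_i\in P_i$ for every $i$, and put $s_{ij}=\slope(y_i,y_j)$. By \eqref{eq:slope}, for distinct $i,j,k$,
\begin{equation}\label{eq:compare}
s_{ij}<s_{ik}\quad\Longrightarrow\quad \slope(p,p')<\slope(p,w)\ \text{ for all }(p,p',w)\in P_i\times P_j\times P_k.
\end{equation}

Fix $i$ and a point $w\in P_j$ with $j\ne i$. Call a pair $p,p'\in P_i$ \emph{$w$-low} if $\slope(p,p')<\slope(p,w)$, and \emph{$w$-high} otherwise. By \eqref{eq:slope} this is symmetric in $p$ and $p'$, and it records whether their left-to-right order agrees with their angular order around $w$. Call a set $w$-low or $w$-high if all its pairs are. The Erd\H{o}s--Szekeres theorem on monotone subsequences shows that $P_i$ contains an $M$-element set of one of these two kinds.

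List the indices $j\ne i$ in increasing order of $s_{ij}$. Let $j^+$ be the first index for which $P_i$ contains a $y_{j^+}$-low $M$-set, and call this set $X_i^+$. Let $j^-$ be the preceding index, or the last index if $j^+$ does not exist. Then $P_i$ contains a $y_{j^-}$-high $M$-set $X_i^-$. Choose a real number $\theta_i$ with $s_{ij^-}<\theta_i<s_{ij^+}$, ignoring any condition that involves an undefined index. Call $j^-$ and $j^+$ \emph{exceptional} for $i$. By \eqref{eq:compare}, the following holds for every $k\ne i$ that is not exceptional for $i$:
\begin{itemize}
\item if $s_{ik}>\theta_i$, then $X_i^+$ exists and is $w$-low for every $w\in P_k$;
\item if $s_{ik}<\theta_i$, then $X_i^-$ exists and is $w$-high for every $w\in P_k$.
\end{itemize}
The graph joining each index to its exceptional indices has average degree at most $4$. We restrict attention to an independent set of $m/5=M^4$ indices.

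Give a pair $i<k$ the \emph{type} $(\sgn(s_{ik}-\theta_i),\sgn(s_{ik}-\theta_k))$. Suppose that the consecutive pairs of a sequence $i_1<\dots<i_M$ all have type $(+,-)$. Then $s_{i_1i_2}<\theta_{i_2}<s_{i_2i_3}<\cdots$, so $y_{i_1},\dots,y_{i_M}$ are in convex position. The same is true for type $(-,+)$, and so we may assume that there is no such sequence of either type. Label each index by the lengths of the longest sequences of these two types ending at it. There are fewer than $M^2$ labels, so some $M^2$ indices have the same label. Among them, only the types $(+,+)$ and $(-,-)$ occur.

On these indices the type $(+,+)$ is transitive. Indeed, let $i<j<k$, where $ij$ and $jk$ have type $(+,+)$. Since $s_{ik}$ lies between $s_{ij}$ and $s_{jk}$, either $s_{ik}\ge s_{ij}>\theta_i$ or $s_{ik}\ge s_{jk}>\theta_k$. Thus $ik$ does not have type $(-,-)$. By Dilworth's theorem, there are $M$ indices all of whose pairs have the same type.

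If this type is $(+,+)$, take as rows the corresponding sets $X_i^+$, each ordered from left to right. If it is $(-,-)$, take the sets $X_i^-$, each ordered from right to left. Property (G1) holds by the choice of the $P_i$, and (G2) follows from \eqref{eq:slope}.
\end{proof}

\subsection{Embedding into the grid}
\subsubsection{A single step}
The next lemma will let us advance one end of a rung while reserving many points for the side piece. It is an application of dependent random choice (see \cite{FS}). It is essential that the number of reserved points does not depend on $L$.

\begin{lemma}\label{lem:step}
Let $k,L\ge2$ and $s\ge2k$ be integers. Let $P$ and $X$ be disjoint linearly ordered vertex sets in a graph, with $|P|\le s$ and $|X|\ge2k^7L^3$. Suppose that every $L$ vertices of $X$ span an edge, and let $\cD\subseteq P\times X$ be a set of at least $8s|X|/k$ edges. Then there are $(p,x),(p^*,x^*)\in\cD$ with $p<p^*$ and $x<x^*$ such that $x$ and $x^*$ are adjacent and have at least $s/k^6$ common neighbors in $P$ strictly between $p$ and $p^*$.
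\end{lemma}

\begin{proof}
By adding isolated vertices we may assume that $|P|=s$. Split $P$ into $k$ intervals, each of size at most $3s/(2k)$. Call an interval \emph{full} for $x\in X$ if at least $s/k^2$ edges of $\cD$ join $x$ to it. A vertex with at most two full intervals lies in fewer than $3s/k+s/k$ edges of $\cD$. Hence at least $4|X|/k$ vertices have three full intervals.

Let $t$ be the least positive integer with $k^t\ge L$, so that $k^t<kL$. Since $4|X|/k^4\ge2k^{3t}$, there are intervals $I_1<I_2<I_3$ and a set $Y\subseteq X$ of exactly $2k^{3t}$ vertices for which all three are full.

Choose $t$ vertices of $P$ independently and uniformly at random. Let $Y'$ consist of those $x\in Y$ for which all the chosen vertices lie in $N(x)\cap I_2$. Then $\mathbb E|Y'|\ge|Y|k^{-2t}=2k^t$. Call a pair in $Y$ \emph{bad} if it has fewer than $s/k^6$ common neighbors in $I_2$. The expected number of bad pairs in $Y'$ is at most $\binom{|Y|}{2}k^{-6t}\le2$. For some outcome, deleting one vertex from each bad pair therefore leaves at least $2k^t-2\ge L$ vertices of $Y'$.

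Two of the remaining vertices, say $x<x^*$, are adjacent. Choose $p\in I_1$ and $p^*\in I_3$ such that $(p,x),(p^*,x^*)\in\cD$.
\end{proof}

\subsubsection{Embedding a ladder}
\begin{lemma}\label{lem:ladder}
Let $K,L\ge2$ be integers, and consider an edge-colored grid of order $M$ in which every $L$ points span an edge of color $c$. Let $\alpha<\beta$, let $s\ge K^8M$ be an integer, and let
\[
P\subseteq\bigcup_{i<\alpha}X_i,\qquad X\subseteq X_\alpha,\qquad Z\subseteq X_\beta,\qquad P'\subseteq\bigcup_{i>\beta}X_i
\]
satisfy $|P|,|P'|\le s$ and $|X|,|Z|\ge2K^7L^3$. Let $B$ be a piece with a ladder whose side pieces are $H_1,\dots,H_h$, and let $k_1,\dots,k_h\in[2,K]$ be integers. Suppose that
\begin{enumerate}
\item $\cE\subseteq P\times X\times Z\times P'$ is a family of more than $s^2|X||Z|\sum_\ell 8/k_\ell$ paths of color $c$;
\item whenever the base of $H_\ell$ is pinned in $X$ (respectively $Z$), the resulting task has a solution of color $c$ in every subset of $P$ (respectively $P'$) of size at least $s/k_\ell^7$.
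\end{enumerate}
Then there are $(p,x,z,p')\in\cE$ and a non-crossing copy of $B$ of color $c$ in $P\cup X\cup Z\cup P'$, with base $(x,z)$, which meets the convex region
\[
\Omega=\{y: [p,x,y]\ge0,\ [x,z,y]\ge0,\ [z,p',y]\ge0\}
\]
only in the segment $xz$.
\end{lemma}

\begin{proof}
By (G2), the set $P$ lies strictly on one side of a line through any given $x\in X$. By (G1), we can therefore order $P$ linearly so that each row meets it in an interval, and so that $[x,p,p^*]=1$ whenever $x\in X$ and $p<p^*$ are in different rows. Similarly, order $P'$ so that each row meets it in an interval, and $[z,p',p^*]=-1$ whenever $z\in Z$ and $p'<p^*$ are in different rows.

\emph{The backward pass.} If step $\ell$ is a left step, an \emph{$\ell$-move} leads from a quadruple $(p,x,z,p')$ to a quadruple $(p^*,x^*,z,p')$, subject to the following conditions:
\begin{itemize}
\item $p<p^*$, $x<x^*$, and the edge $xx^*$ has color $c$;
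\item there is a set $W\subseteq P$ of at least $s/k_\ell^7$ points that lie between $p$ and $p^*$, are in the row of neither, and are joined to both $x$ and $x^*$ in color $c$.
\end{itemize}
For a right step, an $\ell$-move is defined in the same way, but it changes $p'$ and $z$ and fixes $p$ and $x$.

Put $\cE_h=\cE$. For $\ell=h,\dots,1$, let $\cE_{\ell-1}$ consist of the members of $\cE_\ell$ from which there is an $\ell$-move to a member of $\cE_\ell$. Suppose that step $\ell$ is a left step, and fix $(z,p')$. We claim that fewer than $8s|X|/k_\ell$ pairs $(p,x)$ satisfy $(p,x,z,p')\in\cE_\ell\setminus\cE_{\ell-1}$. Otherwise, apply Lemma~\ref{lem:step} to these pairs in the graph of color $c$. Removing the rows of $p$ and $p^*$ leaves at least $s/k_\ell^6-2M\ge s/k_\ell^7$ common neighbors. This gives an $\ell$-move between two members of $\cE_\ell\setminus\cE_{\ell-1}$, which is a contradiction.

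Right steps are handled in the same way, so
\[
|\cE_\ell\setminus\cE_{\ell-1}|\le\frac{8}{k_\ell}s^2|X||Z|\qquad\text{for every }\ell.
\]
By the first assumption, $\cE_0$ is not empty.

\emph{The forward pass.} Choose $(p_\ell,x_\ell,z_\ell,p_\ell')\in\cE_\ell$ for $\ell=0,\dots,h$, each obtained from the previous one by an $\ell$-move with an associated set $W_\ell$. Place the $\ell$th rung at $x_\ell z_\ell$. Use the second assumption to draw $H_\ell$ on its base, with its other vertices in $W_\ell$. The sets $W_\ell$ are pairwise disjoint, so this is a copy of $B$, and all its edges have color $c$. We take $(p,x,z,p')=(p_0,x_0,z_0,p_0')$.

\emph{There are no crossings.} Call the bases of the side pieces \emph{rail edges}. Call the remaining edges of the side pieces \emph{left} or \emph{right edges}, according to the kind of the step. Edges with a common endpoint do not cross, so consider two edges with four distinct endpoints.

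A rail edge $yy^*$ in $X$ crosses no other edge. Indeed, by (G2), an edge with no endpoint in $X$ lies strictly on one side of the line $yy^*$. If an edge has exactly one endpoint in $X$, then this endpoint is not between $y$ and $y^*$ in the order of the row. So by (G2) the line spanned by that edge has $y$ and $y^*$ on the same side. Two rail edges in $X$ are separated by the line through a point of $Z$ and the larger endpoint of the earlier edge. The same argument applies to rail edges in $Z$.

A left edge crosses no rung and no right edge. Indeed, each of the two edges has at most one endpoint in $X_\alpha$, and a line through two points of $X_\alpha$ that include these endpoints separates them. Symmetrically, a right edge crosses no rung.

If $x^*>x_\ell$ in $X$ and $z^*>z_\ell$ in $Z$, then (G2) gives
\begin{equation}\label{eq:rungs}
[x_\ell,z_\ell,x^*]=[x_\ell,z_\ell,z^*]=-1,
\end{equation}
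so rungs do not cross each other.

Finally, let $y\ne x_\ell$ be a vertex of a side piece $H_j$ belonging to a left step. By (G2) and the choice of the order on $P$,
\begin{equation}\label{eq:sides}
[p_\ell,x_\ell,y]=1\ \text{ if }j\le\ell,\qquad [p_\ell,x_\ell,y]=-1\ \text{ if }j>\ell.
\end{equation}
So the side pieces of distinct left steps do not cross. For right steps, \eqref{eq:sides} holds with $[z_\ell,p_\ell',y]$ in place of $[p_\ell,x_\ell,y]$, for $y\ne z_\ell$.

Thus the copy is non-crossing. The claim about $\Omega$ is the case $\ell=0$ of \eqref{eq:rungs}, \eqref{eq:sides} and the analogue of \eqref{eq:sides} for right steps.
\end{proof}

\subsubsection{The recursion}
\begin{theorem}\label{thm:tasks}
For every $q\ge1$ there are positive integers $A$ and $C$ such that the following holds for all integers $n,L\ge2$. Let $\Gamma$ be a $q$-colored grid of order $M$ in which every $L$ points span an edge of each color. Let $T_1,\dots,T_q$ be tasks of size at most $n$, and let $S\subseteq\Gamma$ be admissible for all of them. If
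\[
|S|\ge (An)^8L^3M\prod_{c=1}^q\rk(T_c)^C,
\]
then for some $c$ the task $T_c$ has a solution of color $c$ in $S$.
\end{theorem}

\begin{proof}
Let $R=R(q)$ be a sufficiently large integer. Put $\eps=1/(88qR^{10})$ and $A=101/\eps$, and choose $C$ so that
\[
(3/4)^C\le\eps/2\qquad\text{and}\qquad 2^{2C-7}\ge A^7.
\]
Write $K=An$ and $s=|S|$. All ranks are at least $1$, so $s\ge K^8L^3M$.

We use induction on the integer $\sum_c2\rk(T_c)$. A piece of size $1$ has no unpinned vertices, so we may assume that no $T_c$ is such a piece. Suppose that the conclusion fails. Subsets of admissible sets are admissible, so the induction hypothesis gives the following for each color $c$.
\begin{enumerate}
\item[$(\ast)$] Let $T$ be a task of size at most $n$ with $\rk(T)<\rk(T_c)$. Then $T$ has a solution of color $c$ in every admissible $S'\subseteq S$ with $|S'|\ge(\rk(T)/\rk(T_c))^Cs$. In particular, if $\rk(T)\le\frac34\rk(T_c)$, then $|S'|\ge\eps s/2$ suffices.
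\end{enumerate}

For every $T_c$ that is a piece, fix a heavy ladder. By reversing the base if necessary, assume that its first step is a left step. Denote the pins of $T_c$ by $a_c,b_c$ if it is a piece, and by $a_c,a_c',b_c$ if it is a fan. In both cases, $S$ is linearly ordered by the size of the angle $a_cb_cp$, which lies in $(0,\pi)$.

\emph{Monochromatic convex polygons.} Call $(p_1,\dots,p_{10})\in S^{10}$ \emph{good} for the color $c$ if
\begin{enumerate}
\item[(i)] the points lie in distinct rows, whose indices form a monotone sequence;
\item[(ii)] all the edges $p_ip_j$ have color $c$;
\item[(iii)] the angles $a_cb_cp_i$ increase with $i$;
\item[(iv)] $[p_i,p_j,p_k]$ is the same for all $i<j<k$.
\end{enumerate}
If $R$ is large enough in terms of $q$, then any $R$ points of $S$ in distinct rows contain a good tuple. Indeed, find a large monochromatic clique and order it as in (iii). Then pass to a subsequence that satisfies (i), and apply Ramsey's theorem for triples to obtain (iv).

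Choose $R$ points of $S$ independently and uniformly at random. They lie in distinct rows with probability at least $1-\binom R2M/s\ge1/2$. Hence there are at least $s^{10}/(2R^{10})$ good tuples. At least $11\eps s^{10}$ of them have the same color $c$, the same direction in (i) and the same sign in (iv). By the symmetries of grids, we may assume that the row indices increase and that the sign is $1$. Each of these tuples is then a convex polygon, listed counterclockwise.

The \emph{$r$th fiber} of a tuple in a family is the set of points that can be substituted for its $r$th entry without leaving the family. As long as some fiber has fewer than $\eps s$ points, delete all the corresponding tuples. This removes at most $10\eps s^{10}$ tuples in total. We are left with a family $\cK$ of at least $\eps s^{10}$ tuples, all of whose fibers have at least $\eps s$ points.

We now construct a solution of color $c$ to $T_c$, which will be a contradiction. Write $a,a',b$ for $a_c,a_c',b_c$.

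\emph{Case 1: $T_c$ is a fan.} Let its pieces be $H_1,\dots,H_k$ and its size be $m$. Choose $j$ so that the pieces before $H_j$ have total size at most $m/2$, and so do the pieces after $H_j$. Take any tuple $(p_1,\dots,p_{10})\in\cK$, with fibers $S_1,\dots,S_{10}$. Place $y_{j-1}$ at $u$ and $y_j$ at $v$, where
\[
u=\begin{cases}a&\text{if }j=1,\\p_2&\text{otherwise,}\end{cases}\qquad
v=\begin{cases}a'&\text{if }j=k,\\p_4&\text{otherwise.}\end{cases}
\]
Use $(\ast)$ to solve the following tasks, each of rank at most $\frac23\rk(T_c)$:
\begin{itemize}
\item if $j>1$, the fan formed by $H_1,\dots,H_{j-1}$, with pins $a,u,b$, in $S_1$;
\item the piece $H_j$, with pins $u,v$, in the larger of the two parts into which the line $uv$ cuts $S_3$;
\item if $j<k$, the fan formed by $H_{j+1},\dots,H_k$, with pins $v,a',b$, in $S_5$.
\end{itemize}
By (iii), these sets are admissible and the solutions are separated by the lines $bu$ and $bv$. Together with the edges $bu$ and $bv$, they form a solution to $T_c$. It has color $c$ by (ii).

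\emph{Case 2: $T_c$ is a piece of size $m\ge2$.} Enlarge the piece by continuing its ladder with four more steps, left, right, left and right, whose side pieces are single edges. It suffices to draw the enlarged piece. Let $B_0,\dots,B_h$ be the extended ladder, with side pieces $H_\ell$ of sizes $m_\ell$. Then $m_\ell\le m/2$ and $\sum_\ell m_\ell=m+3$. Moreover, a run of consecutive steps of the same kind includes at most one new step, so its side pieces have total size at most $m$.

Let $i$ be the first right step. Let $j>i+1$ be the first subsequent step whose kind differs from that of step $i+1$. The four new steps ensure that $i$ and $j$ exist. Steps $1,\dots,i-1$ form a fan $F_1$, and steps $i+1,\dots,j-1$ form a fan $F_2$. We have
\[
B_0=F_1\cup H_i\cup B_i\qquad\text{and}\qquad B_i=F_2\cup H_j\cup B_j.
\]
As tasks, $F_1,F_2,H_i$ and $H_j$ all have size at most $m$ and rank at most $\frac34m^2$.

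We first draw $B_j$. By averaging, fix $p_1,p_2,p_3,p_8,p_9,p_{10}$ so that at least $\eps s^4$ quadruples $(p_4,p_5,p_6,p_7)$ complete them to a tuple of $\cK$. Discard a quadruple if $p_5$ or $p_6$ lies in a row with fewer than $\eps s/(4M)$ points of $S$. This removes at most $\eps s^4/2$ quadruples. Averaging over pairs of rows, we find sets $X=S\cap X_\alpha$ and $Z=S\cap X_\beta$ with
\[
|X|,|Z|\ge\frac{\eps s}{4M}\ge2K^7L^3
\]
such that the family $\cE$ of quadruples with $p_5\in X$ and $p_6\in Z$ has size at least $\frac\eps2s^2|X||Z|$. Let $P$ and $P'$ be the sets of first and last entries of the members of $\cE$. By (i), the sets $P,X,Z,P'$ are positioned as Lemma~\ref{lem:ladder} requires.

For $\ell>j$, let $k_\ell=\lceil100m/(\eps m_\ell)\rceil\le Am/m_\ell\le K$. Then
\[
\sum_{\ell>j}\frac8{k_\ell}\le\frac{8\eps(m+3)}{100m}<\frac\eps2
\qquad\text{and}\qquad
k_\ell^{-7}\ge A^{-7}\Bigl(\frac{m_\ell}m\Bigr)^7\ge\Bigl(\frac{m_\ell}{m}\Bigr)^{2C},
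\]
where the last inequality uses $m_\ell\le m/2$. The first estimate verifies the first assumption of Lemma~\ref{lem:ladder} for $B_j$. The second estimate and $(\ast)$ verify the second assumption, since the sets in question are admissible by (G2). We obtain a quadruple $(p_4,p_5,p_6,p_7)\in\cE$, a region $\Omega$, and a copy of $B_j$ with base $(p_5,p_6)$.

Let $S_1,\dots,S_{10}$ be the fibers of the resulting tuple $(p_1,\dots,p_{10})\in\cK$, and put
\[
u=p_2,\qquad x=p_5,\qquad z=p_6,\qquad v=p_9.
\]
Place the base of $B_i$ at $(u,v)$. Suppose that step $j$ is a right step. By $(\ast)$, we can draw $F_2$ with pins $u,x,v$ in $S_3$, and $H_j$ with pins $z,v$ in $S_8$. As all tuples in $\cK$ are convex polygons, these sets are admissible and the line $xv$ separates the two drawings. If step $j$ is a left step, we instead draw $H_j$ with pins $u,x$ in $S_3$, and $F_2$ with pins $v,z,u$ in $S_8$. These two drawings are separated by the line $uz$.

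By (iv), the set $\{u,v\}\cup S_3\cup S_8$ lies in the interior of $\Omega$, and $x,z\in\Omega$. Hence the drawings of $F_2$ and $H_j$ lie in $\Omega$ and meet the segment $xz$ only at its endpoints. Together with the copy of $B_j$, they form a non-crossing copy of $B_i$. Every vertex of this copy other than $u$ and $v$ occurs in one of the positions $3,\dots,8$ of a tuple in $\cK$ whose second entry is $u$ and whose ninth entry is $v$. By (iii), it lies in the interior of the angle $ubv$.

Finally, use $(\ast)$ to draw $F_1$ with pins $a,u,b$ in $S_1$, and $H_i$ with pins $v,b$ in $S_{10}$. By (iii), these sets are admissible, and the drawings of $F_1$, $B_i$ and $H_i$ are separated by the lines $bu$ and $bv$. Their union is thus non-crossing. In each of the four smaller tasks, an edge from one of the pins $u,x,z,v$ to another of these pins or to the relevant fiber has color $c$ by (ii). So we have a solution of color $c$ to $T_c$.
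\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $q$. Let $L=2$ if $q=1$, and $L=n^{C_{q-1}}$ otherwise. Take $A$ and $C$ from Theorem~\ref{thm:tasks}, and put
\[
M=\max\Bigl\{\bigl\lceil2n^{q\log_2(2q+1)}\bigr\rceil,\ A^8L^3(n+1)^{8+2qC}\Bigr\}.
\]
Since $M^{c_1}\le n^{C_q}$ for a suitable integer $C_q$, it suffices to consider a $q$-colored set of at least $M^{c_1}$ points. If it contains $M$ points in convex position, we are done by Theorem~\ref{thm:convex}. Otherwise, by Theorem~\ref{thm:grid}, it contains a grid $\Gamma$ of order $M$. If some $L$ points of $\Gamma$ miss a color, then $q\ge2$ and we are done by induction. So assume that every $L$ points span an edge of each color.

The graph $G$ is contained in a piece of size $n-1$, say with base $(x,z)$. Add a vertex $a$ joined to $x$ and $z$, and then a vertex $b$ joined to $a$ and $z$. This gives a piece of size $n+1$ whose base $(a,b)$ avoids $G$. Pin the base at two new points for which $\Gamma$ is admissible, and use this task for every color. By the choice of $M$, Theorem~\ref{thm:tasks} applies with $S=\Gamma$ and with $n+1$ in place of $n$. The solution contains a monochromatic non-crossing copy of $G$ in $\Gamma$.
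\end{proof}

\section{Upper bound for convex position}\label{sec:convex}
In convex position the backward pass is much simpler, because each side piece can be placed between the two ends of its base. An \emph{ordered copy} of a piece in a linearly ordered set is a copy that respects the vertex order of Section~\ref{sec:pieces}.

\begin{theorem}\label{thm:ordered}
Let $\gamma=\log_2(2q+1)$, let $B^1,\dots,B^q$ be pieces, and let $N\ge2\prod_c\|B^c\|^\gamma$. In every $q$-coloring of the pairs of $[N]$ there is, for some $c$, an ordered copy of $B^c$ of color $c$.
\end{theorem}

\begin{proof}
We use induction on $\sum_c\|B^c\|$. Choose a color $c$ with at least $N(N-1)/(2q)$ edges. We may assume that no other color $c'$ contains an ordered copy of $B^{c'}$. Let $m=\|B^c\|$, and take a heavy ladder $B_0,\dots,B_h$ in $B^c$ with side pieces $H_\ell$ of sizes $m_\ell$. Here $h=0$ is allowed. Since $m_\ell\le\|B_\ell\|$, convexity gives
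\[
\|B_{\ell-1}\|^\gamma-\|B_\ell\|^\gamma\ge(2m_\ell)^\gamma-m_\ell^\gamma=2q\,m_\ell^\gamma.
\]
Summing over $\ell$, we get $\sum_\ell(m_\ell/m)^\gamma<1/(2q)$.

Let $E_h$ be the set of pairs $(x,z)$ of color $c$ with $x<z$. For a left step $\ell$, let $E_{\ell-1}$ consist of those $(x,z)\in E_\ell$ for which there is $(x^*,z)\in E_\ell$ such that $(x,x^*)$ is the base of an ordered copy of $H_\ell$ of color $c$. Define $E_{\ell-1}$ symmetrically for a right step. By downward induction on $\ell$, every pair in $E_\ell$ is the base of an ordered copy of $B_\ell$ of color $c$.

Consider a left step $\ell$ and fix $z$. The set of $x$ with $(x,z)\in E_\ell\setminus E_{\ell-1}$ contains no ordered copy of $H_\ell$ of color $c$, since the first vertex $x$ of such a copy would satisfy $(x,z)\in E_{\ell-1}$. By the induction hypothesis, this set has fewer than $(m_\ell/m)^\gamma N$ elements. There are at most $N-1$ relevant choices of $z$, and the same bound holds for right steps. Therefore
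\[
|E_0|\ge N(N-1)\Bigl(\frac1{2q}-\sum_{\ell=1}^h\Bigl(\frac{m_\ell}m\Bigr)^\gamma\Bigr)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Number the points along their convex hull. Every ordered copy of a piece is then non-crossing. Apply Theorem~\ref{thm:ordered} with each $B^c$ equal to a piece of size $n-1$ containing $G$.
\end{proof}

\section{Lower bound}\label{sec:lower}
We use a lexicographic product coloring, as in the lower bounds for ordered and oriented Ramsey numbers in \cite{CFLS,FHW}. The triangulation is chosen so that, in each coordinate, half of it is forced into a single part of the product.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $t=t_q$, and fix a $q$-coloring $\chi$ of the pairs of $[t]$ with no monochromatic triangle. Order $[t]^k$ lexicographically. Give a pair $v,w\in[t]^k$ the color $\chi(v_iw_i)$, where $i$ is the first coordinate in which they differ. Let $D_0$ be a single edge, and let $D_k$ be the piece whose halves are two copies of $D_{k-1}$.

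We claim that $[t]^k$ contains no monochromatic ordered copy of $D_k$. For $k=0$ there is only one point, so this is clear. For $k\ge1$, suppose that there is such a copy, and let its halves have bases $(a,y)$ and $(y,b)$. The triangle $ayb$ is monochromatic, so the first coordinates $a_1\le y_1\le b_1$ are not all distinct. Hence all the vertices of one half have the same first coordinate. This gives a monochromatic ordered copy of $D_{k-1}$ in $[t]^{k-1}$, and the claim follows by induction.

Let $G_k$ consist of two copies of $D_k$ glued along their bases. This is an outerplanar graph on $2^{k+1}$ vertices. Place $[t]^k$ on a circle in lexicographic order, and suppose that there is a monochromatic non-crossing copy of $G_k$. Then $k\ge1$, and the outer Hamilton cycle of $G_k$, being non-crossing, follows the circular order. The common base cuts the circle into two arcs, each containing one copy of $D_k$. One of these arcs avoids the gap between the last and the first point of $[t]^k$. Since $D_k$ is invariant under reversing its order, this arc contains an ordered copy of $D_k$, which contradicts the claim.

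Thus $R_c(G_k;q)>t^k$. Take $k=\lfloor\log_2n\rfloor-1$ and add isolated vertices to $G_k$ to reach $n$ vertices. Since $2^k>n/4$, we have $t^k>(n/4)^{\log_2t}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We have not determined the best exponent in either setting. For two colors and convex position, it lies between $\log_25$ and $2\log_25$.

\begin{question}
What is the infimum of all $\lambda$ such that $R_c(G)=O(n^\lambda)$ for $n$-vertex outerplanar graphs $G$?
\end{question}

The exponent that our proof gives in Theorem~\ref{thm:main} is very large already for $q=2$, and we made no attempt to optimize it. On the other hand, our lower bound uses only points in convex position, and we know of no point set that does better.

\begin{question}
Does every $n$-vertex outerplanar graph satisfy $R_g(G;q)\le n^{O(q\log q)}$ for all $q\ge2$?
\end{question}

\end{document}
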